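\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\fs}{f_{\rm sky}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}

\title{Efficient Power Spectrum Estimates on the Masked Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much information a masked and noisy realization of an isotropic Gaussian field on the sphere carries about its angular power spectrum at high frequency. No smoothness is assumed on the spectrum. The normalized Fisher matrix converges to an average, over great circles, of the Fisher matrices of one-dimensional problems with missing data. We prove local asymptotic normality and construct estimators which attain the resulting bound. For masks with boundary of finite length, a single multipole can be estimated at the full-sky rate if and only if every angular distance occurs within the observed region. For locally flat spectra we deduce the efficiency of weighted pseudo-$C_l$ estimators and the sky-fraction rule for wide bands.

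\medskip\noindent\emph{AMS classification:} 62M15, 62M30, 60G60, 62G20.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{dlm2}, Durastanti, Lan and Marinucci estimated the spectral index of an isotropic Gaussian field on $\Sp$ by a needlet version of the Whittle likelihood, after treating the problem with spherical harmonics in \cite{dlm}. The setting is that of one realization examined at increasing frequencies. Needlets were chosen because maps of the Cosmic Microwave Background (CMB) always contain masked regions. The theorems of \cite{dlm2}, however, concern two parameters and the full sphere. Masks appear in remarks, where it is argued informally that they cost a factor $\fs$, the observed fraction of the sky. The question behind the construction is left open: how much information about the angular power spectrum $C_l$ survives masking, and which estimators recover all of it?

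Cosmologists have several working answers. Error forecasts use the sky-fraction rule associated with \cite{knox}. The exact likelihood and its Fisher matrix are written down in \cite{tegmark,bjk}, but they involve the inverse of the masked covariance. At high frequency the matrix is therefore approximated; in \cite{wmap}, for instance, it is interpolated between the signal-dominated and noise-dominated cases. Data are usually analysed with pseudo-$C_l$ estimators \cite{master,spice}, whose near optimality is supported by approximations and simulations \cite{efstathiou,gs}. It is known that undoing their mode coupling requires pairs of observed points at all separations \cite{mch,chon}, and that the coupling matrix is nearly Toeplitz \cite{louis}.

Rigorous asymptotic results with masks give consistency and asymptotic Gaussianity of needlet averages over wide bands of multipoles \cite{bkmp,fg,glm}. Recent likelihood theory under fixed-domain sampling addresses smoothness and other spectral-tail parameters \cite{petit,kkm,sw}. To our knowledge, neither the high-frequency efficiency bound for the spectrum itself nor an estimator attaining it has been established on a masked sphere.

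We obtain both, with inhomogeneous noise, for all spectra within a constant factor of a power law. The information about the multipoles near $L$ is asymptotically that of $L$ independent stationary processes on random great circles, each seen through the mask and the noise (Theorem \ref{th:info}). The corresponding bound is attained uniformly over the unknown spectrum (Theorem \ref{th:eff}). For a connected region with boundary of finite length, $C_L$ can be estimated with relative error of order $L^{-1/2}$ exactly when the region contains two antipodal points (Theorem \ref{th:single}). In that case, without noise and at a locally flat spectrum, the optimal relative variance is asymptotic to
\begin{equation}\label{intro}
\frac{2}{2L+1}\cdot\frac1\pi\int_0^\pi\frac{d\theta}{w(\theta)},
\end{equation}
where $w(\theta)$ is the probability that a random pair of points at distance $\theta$ is observed. For general spectra the surviving fraction of the information can fall to the proportion of great circles which avoid the mask entirely.

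The reduction of traces to great circles goes back to the theory of eigenvalue clusters \cite{weinstein,guillemin,uribe}; we prove the version we need. Two further steps are required. The first extends the reduction to the inverse of a covariance with a sharp mask, although low multipoles have far more power than those under study. The second shows that the optimal quadratic forms on the circles can be approximated by exactly unbiased forms on the sphere. Improving a pseudo-$C_l$ estimator by further quadratic statistics was proposed, and studied numerically, in \cite{gs}.

Section \ref{sec:model} describes the model. Section \ref{sec:lik} introduces the likelihood and its great-circle approximation. The main theorems are proved in Section \ref{sec:asy} and applied to single multipoles and wide bands in Section \ref{sec:bands}. The Appendix contains the operator calculus.

\section{Masked Random Fields and Angular Power Spectrum}\label{sec:model}

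Let $\Pi_l$ be the projection of $L^2(\Sp,dx)$ onto the spherical harmonics of degree $l$, with $\Pi_l=0$ for $l<0$. Its kernel is $(2l+1)P_l(\cos d(x,y))/4\pi$, where $P_l$ is the Legendre polynomial and $d$ the angular distance. We identify functions with multiplication operators, write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and put $\ip k=1+|k|$.

A centred isotropic Gaussian field $T$ has covariance operator $\sum_lC_l\Pi_l$. On the full sphere, $\|\Pi_lT\|^2/(2l+1)$ estimates $C_l$ with relative variance $2/(2l+1)$. The following two conditions are assumed throughout.

\begin{condition}[Spectrum]\label{c1}
For given $\alpha\ge0$ and $M>1$,
\[
C_l=(l+1)^{-\alpha}G_l,\qquad M^{-1}\le G_l\le M ,
\]
and the sequence $G$ is otherwise unknown. For $\alpha\le2$, $T$ is a random distribution.
\end{condition}

\begin{condition}[Observations]\label{c2}
The region $\Omega\subset\Sp$ is open and nonempty, and its boundary has area zero. At stage $L$ we observe
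\[
Y(f)=(L+1)^{\alpha/2}\int Tf\,dx+\xi(\sqrt\nu f),\qquad f\in C_c^\infty(\Omega),
\]
where $\xi$ is an independent Gaussian white noise and $\nu\ge0$ is a known smooth function on $\Sp$.
\end{condition}

\begin{remark}
If $\nu=0$, the data at every stage are simply the restriction of $T$ to $\Omega$. Otherwise $T$ is observed in noise of local power $N(x)=(L+1)^{-\alpha}\nu(x)$, so that signal and noise are comparable at the multipole $L$.
\end{remark}

The covariance of $Y$ is the restriction to $\Omega$ of $\Sigma=S+\nu$, where
\begin{equation}\label{S}
S=\sum_ls_l\Pi_l,\qquad s_l=\Big(\frac{L+1}{l+1}\Big)^\alpha G_l,\qquad
M^{-1}\ip k^{-\alpha}\le s_{L+k}\le M\ip k^{\alpha}.
\end{equation}
The \emph{profile} of the spectrum at $L$ is $g^L=(G_{L+k})_{k\in\mathbb Z}$, with $G_l=1$ for $l<0$. It lies in $\mathcal K=[M^{-1},M]^{\mathbb Z}$, which is compact in the product topology. We allow $G$ to change with $L$ and state results along sequences with $g^L\to g$. By compactness, such a result is uniform in $G$ whenever its limit is continuous in $g$. A fixed spectrum is \emph{locally flat} if $G_{l+1}-G_l\to0$, as holds in \cite{dlm2}. Its limiting profiles are constant sequences.

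Give $\T=\mathbb R/2\pi\mathbb Z$ its uniform probability measure, and let $e_k(t)=e^{ikt}$. For a sequence $z$, put $\hat z=\sum_kz_ke_k$, and define $z(D)$ by $z(D)e_k=z_ke_k$. Let $d\gamma$ be the law of the great circle $\gamma(t)=x_1\cos t+x_2\sin t$, where $(x_1,x_2)$ is a uniformly distributed orthonormal pair. For a bounded real function $m$ on $\Sp$, set
\[
m_\gamma=m\circ\gamma,\qquad w_m(\theta)=\int m_\gamma(0)\,m_\gamma(\theta)\,d\gamma .
\]
The function $w_m$ is even and continuous, and it is smooth when $m$ is. We write $w=w_{\one_\Omega}$, so that $w(0)=\fs$. Since $\Omega$ is open,
\[
\D:=\{\theta\in\T:w(\theta)>0\}=\{\pm d(x,y):x,y\in\Omega\}.
\]
Fix tapers $\chi_r\in C_c^\infty(\Omega)$ with $0\le\chi_r\uparrow\one_\Omega$. Then $w_{\chi_r}\uparrow w$. In particular $w_{\chi_r}>0$ on any given compact subset of $\D$ when $r$ is large.

\begin{definition}\label{def:band}
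Let $a$ be a finitely supported real sequence and $\beta$ a smooth even real function on $\T$. The associated \emph{band power} is $\psi_L=\sum_kb^L_ks_{L+k}$, where
\begin{equation}\label{window}
\beta(\theta)\sum_ka_kP_{L+k}(\cos\theta)=\sum_{k\ge-L}b_k^LP_{L+k}(\cos\theta).
\end{equation}
\end{definition}

By Proposition \ref{calc}(iii), $b^L_k\to b_k$, where $\hat b=\beta\hat a$. The choice $\beta=1$ gives the usual band powers $\sum_ka_ks_{L+k}$, and with $a=\delta_0$ it gives the single multipole $\psi_L=G_L$. A lag window $\beta$ supported in $\D$ is the customary device for small regions \cite{chon}.

\section{A great-circle approximation to the likelihood function}\label{sec:lik}

Let $\mathcal M_L$ be the closure in $L^2(\Sp)\oplus L^2(\Sp)$ of
\[
\{(S^{1/2}f,\sqrt\nu f):f\in C_c^\infty(\Omega)\}.
\]
Let $\mathbf P$ be the projection onto $\mathcal M_L$, and $R_L$ its upper left block. Under $G$, the data form a standard Gaussian process indexed by $\mathcal M_L$. If $G'$ differs from $G$ in finitely many coordinates, their covariance under $G'$ is $I+A$, where
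\[
A=\mathbf P\Big(\sum_l(G_l'/G_l-1)\Pi_l\oplus0\Big)\mathbf P
\]
has finite rank. In terms of the nonzero eigenvalues $\lambda_i$ of $A$,
\begin{equation}\label{LR}
\log\frac{d\mathbb P_{G'}}{d\mathbb P_G}
=\frac12\sum_i\Big\{\frac{\lambda_i\zeta_i^2}{1+\lambda_i}-\log(1+\lambda_i)\Big\},
\end{equation}
where the $\zeta_i$ are independent standard Gaussian variables under $G$. Thus the exact Fisher matrix for the parameters $G_l$ is
\begin{equation}\label{fisher}
F_{ll'}=\frac{\|\Pi_lR_L\Pi_{l'}\|_2^2}{2G_lG_{l'}},\qquad\text{and}\qquad
\frac12\tr A^2=\sum_{l,l'}F_{ll'}(G'_l-G_l)(G'_{l'}-G_{l'}).
\end{equation}

To analyse it we complexify and use the harmonics
\[
\varphi^\gamma_l(x)=\kappa_l\,(x\cdot x_1+i\,x\cdot x_2)^l,\qquad\kappa_l>0,\quad\|\varphi_l^\gamma\|=1,
\]
which concentrate along $\gamma$. By Schur's lemma,
\begin{equation}\label{schur}
\tr(\Pi_lA)=(2l+1)\int\ip{A\varphi_l^\gamma,\varphi_l^\gamma}\,d\gamma
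\end{equation}
for every operator $A$. Define the contraction $J:L^2(\T)\to L^2(\Sp)$ by $Je_k=\varphi^\gamma_{L+k}$, with $Je_k=0$ if $L+k<0$. Through $J$, the operator $S$ acts approximately as $g(D)$, and a function $m$ as $m_\gamma$. This suggests the following definition.

\begin{definition}
Let $E=E_\gamma=\gamma^{-1}(\Omega)$ and $\Sigma_\gamma=g(D)+\nu_\gamma$. Let $K_\gamma$ be the inverse of $\one_E\Sigma_\gamma\one_E$ on $L^2(E)$, extended by zero to $L^2(\T)$. The \emph{great-circle information} is
\begin{equation}\label{I}
\I_{jk}(g)=\int|\ip{K_\gamma e_k,e_j}|^2\,d\gamma .
\end{equation}
For finitely supported real sequences $h$, put $\I[h]=\sum_{j,k}\I_{jk}h_jh_k$. The \emph{variance bound} for the band power is
\begin{equation}\label{v}
v(g)=\sup_h\Big\{2\sum_kb_kh_k-\I[h]\Big\}\in[0,\infty].
\end{equation}
\end{definition}

The integrand in \eqref{I} is the Fisher matrix of a circular complex Gaussian process with covariance $\Sigma_\gamma$, observed on $E$. With $M'=M+\sup\nu$, we have
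\begin{equation}\label{neumann}
K_\gamma=\frac1{M'}\sum_{n\ge0}\one_E\big[(1-\Sigma_\gamma/M')\one_E\big]^n,
\end{equation}
with convergence in norm, uniformly in $\gamma$ and $g$. Hence $K_\gamma$ is strongly continuous in $g$, and each column of $\I$ is a continuous map from $\mathcal K$ to $\ell^1(\mathbb Z)$.

Moreover $\I[h]=\int\tr\{(K_\gamma h(D))^2\}d\gamma$ and $\one_E/M'\le K_\gamma\le M\one_E$. Since $\int\|\one_Eh(D)\one_E\|_2^2d\gamma=\int_\T|\hat h|^2w$, we get
\begin{equation}\label{compare}
\frac1{M'^2}\int_\T|\hat h|^2w\le\I[h]\le M^2\int_\T|\hat h|^2w,
\qquad
\frac1{M^2}\int_\T\frac{|\hat b|^2}{w}\le v(g)\le M'^2\int_\T\frac{|\hat b|^2}w,
\end{equation}
with $0/0=0$. The upper bound on $v$ follows from the Cauchy--Schwarz inequality. For the lower bound, approximate $M^{-2}\hat b/(w+\varepsilon)$ by trigonometric polynomials $\hat h$ and let $\varepsilon\downarrow0$.

The passage from the sphere to its great circles will be expressed in the following terms.

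\begin{definition}\label{def:calc}
A \emph{multiplier} is a sequence of operators $\sum_kz_k^L\Pi_{L+k}$ with real coefficients such that $z^L_k\to z_k$ for each $k$, and $|z_k^L|\le C_p\ip k^p$ for some $p$, uniformly in $L$. It is \emph{localized} if such a bound holds for every real $p$. A \emph{word} is a finite product of multipliers and real smooth functions which contains a localized multiplier.

The \emph{symbol} of a multiplier is $z(D)$, and that of a function $m$ is $m_\gamma$. The symbol $A(\gamma)$ of a sum or product $A_L$ is the corresponding sum or product of symbols.

A sequence $u_L$ is a \emph{lift} of $u\in C^\infty(\T)$ along $\gamma$ if $\|\Pi_{L+k}u_L\|\le C_p\ip k^p$ for every real $p$, and $\Pi_{L+k}(u_L-Ju)\to0$ for each $k$.
\end{definition}

By \eqref{S}, each power $S^q$ is a multiplier with symbol $g(D)^q$. We write $\bar A$ for the average of an operator $A$ over rotations, so that $\bar A=\sum_l(2l+1)^{-1}\tr(\Pi_lA)\Pi_l$. For a smooth even real function $\eta$ on $\T$, the operator $\eta\odot A$ is obtained by multiplying the kernel of $A$ by $\eta(d(x,y))$. Finally, for a family $Q(\gamma)$ of operators on the circle, put
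\[
\av(Q)_k=\int\ip{Q(\gamma)e_k,e_k}\,d\gamma .
\]

\section{Asymptotic properties}\label{sec:asy}

For finitely supported $h$, define the local alternative $G^h$ by $G^h_{L+k}=G_{L+k}+h_k/\sqrt L$.

\begin{theorem}\label{th:info}
Let $g^L\to g$.

(a) For every $k$, with the convention $F_{ll'}=0$ for $l<0$,
\[
\sum_{j\in\mathbb Z}\big|L^{-1}F_{L+j,L+k}-\I_{jk}(g)\big|\longrightarrow0 .
\]

(b) There are statistics $\Delta_L(h)$, linear in $h$, such that under $G$
\[
\log\frac{d\mathbb P_{G^h}}{d\mathbb P_G}=\Delta_L(h)-\tfrac12\I[h]+o_p(1),
\qquad\Delta_L(h)\overset d\longrightarrow\mathcal N(0,\I[h]).
\]
\end{theorem}

\begin{proof}
By \eqref{fisher} and \eqref{schur},
\[
\frac{F_{L+j,L+k}}L=\frac{2L+2k+1}{2L\,g^L_jg^L_k}\int\|\Pi_{L+j}R_LJe_k\|^2d\gamma .
\]
For any vectors $x,y$ we have $\sum_l\big|\|\Pi_lx\|^2-\|\Pi_ly\|^2\big|\le\|x-y\|(\|x\|+\|y\|)$. Lemma \ref{lem:proj} below therefore gives, for almost every $\gamma$,
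\[
\sum_j\Big|\|\Pi_{L+j}R_LJe_k\|^2-g_jg_k|\ip{K_\gamma e_k,e_j}|^2\Big|\longrightarrow0 .
\]
These sums are uniformly bounded, and $1/g_j^L\to1/g_j$ boundedly. Dominated convergence proves (a).

For (b), use \eqref{LR} with $G'=G^h$. We have $\max|\lambda_i|=O(L^{-1/2})$, and $\frac12\sum\lambda_i^2\to\I[h]$ by (a). Taylor expansion shows that the log-likelihood ratio is
\[
\frac12\sum_i\lambda_i(\zeta_i^2-1)-\frac14\sum_i\lambda_i^2+O_p(L^{-1/2}).
\]
The first sum is the centred quadratic form of $A/2$, so it is linear in $h$. It is asymptotically Gaussian by Lyapunov's theorem.
\end{proof}

\begin{lemma}\label{lem:proj}
If $g^L\to g$, then for almost every $\gamma$ and every $k$,
\[
\big\|R_LJe_k-Jg(D)^{1/2}K_\gamma g(D)^{1/2}e_k\big\|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, $\gamma^{-1}(\partial\Omega)$ is a null set for almost every $\gamma$. Fix such a $\gamma$ and put
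\[
f=K_\gamma g(D)^{1/2}e_k,\qquad f'=g(D)^{1/2}e_k-\Sigma_\gamma f .
\]
Then $f$ vanishes off $E$, $f'$ vanishes on $E$, and
\begin{equation}\label{split}
e_k=g(D)^{1/2}f+g(D)^{-1/2}(\nu_\gamma f+f').
\end{equation}
Given $\varepsilon>0$, choose $\chi\in C_c^\infty(\Omega)$, $\chi'\in C_c^\infty(\Sp\setminus\overline\Omega)$ and trigonometric polynomials $p,p'$ with
\[
\|f-\chi_\gamma p\|+\|f'-\chi'_\gamma p'\|<\varepsilon .
\]
Set $f_L=\chi Jp$ and $f_L'=\chi'Jp'$, and consider
\[
X=(S^{1/2}f_L,\sqrt\nu f_L),\qquad X'=\big(S^{-1/2}(\nu f_L+f'_L),-\sqrt\nu f_L\big).
\]
The vector $X$ belongs to $\mathcal M_L$. The vector $X'$ is orthogonal to $\mathcal M_L$, because its inner product with $(S^{1/2}\phi,\sqrt\nu\phi)$ is $\ip{f_L',\phi}=0$ for $\phi\in C_c^\infty(\Omega)$. Also $X+X'=(u_L,0)$, where
\[
u_L=S^{1/2}f_L+S^{-1/2}(\nu f_L+f_L').
\]
It follows that $R_Lu_L=S^{1/2}f_L$ exactly. By Proposition \ref{calc}(i) and \eqref{split},
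\[
\limsup_L\|u_L-Je_k\|\le C\varepsilon,\qquad
\limsup_L\|S^{1/2}f_L-Jg(D)^{1/2}f\|\le C\varepsilon,
\]
where $C$ depends only on $M$ and $M'$. Since $\|R_L\|\le1$ and $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

Our second main result identifies $v$ as the optimal asymptotic variance.

\begin{theorem}\label{th:eff}
(a) Let $g^L\to g$, with $M^{-1}<g_k<M$ for all $k$. Any estimators $\tilde\psi_L$ satisfy
\[
\sup_H\ \liminf_{L\to\infty}\ \max_{h\in H}\ L\,\E_{G^h}\big(\tilde\psi_L-\psi_L(G^h)\big)^2\ge v(g),
\]
where $H$ ranges over finite sets of finitely supported sequences.

(b) Suppose that $\operatorname{supp}\beta\subset\D$. Then $v$ is finite and continuous on $\mathcal K$. There are estimators $\widehat\psi_L$, not depending on $G$, such that whenever $g^L\to g\in\mathcal K$,
\[
\sqrt L\,(\widehat\psi_L-\psi_L)\overset d\longrightarrow\mathcal N(0,v(g)),
\qquad L\,\E(\widehat\psi_L-\psi_L)^2\longrightarrow v(g).
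\]
\end{theorem}

\begin{proof}
(a) We use the H\'ajek--Le Cam theorem \cite[Theorem 3.11.5]{vw}. In a locally asymptotically normal family with one parameter and information $i>0$, a target with normalized derivative $d$ has local asymptotic minimax quadratic risk at least $d^2/i$. By Theorem \ref{th:info}(b), this applies to the family $G^{th}$, $t\in\mathbb R$, for any $h\ne0$. Here $d=\sum b_kh_k$, and $i=\I[h]$ is positive by \eqref{compare}. The supremum of $d^2/i$ over $h$ is $v(g)$.

(b) The construction has four steps.

\emph{Step 1: quadratic statistics.} Let $\W$ be the real vector space of sequences $W_L=A_L+A_L^*$, where $A_L$ is a finite sum of words which do not involve the unknown $G$ and which begin and end with a function in $C_c^\infty(\Omega)$. Each $W_L$ has a kernel in $C_c^\infty(\Omega\times\Omega)$, so
\[
Z(W)=\frac{\ip{Y,W_LY}-\tr(W_L\nu)}{2L+1}
\]
is a statistic. Since $S$ commutes with rotations,
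\begin{equation}\label{mean}
\E Z(W)=\frac{\tr(\bar W_LS)}{2L+1}.
\end{equation}

Let $\mathcal H$ be the separable real Hilbert space of measurable families $Q(\gamma)$ of self-adjoint operators on $L^2(E_\gamma)$ with $\|Q\|^2=\int\|Q(\gamma)\|_2^2d\gamma<\infty$. It contains the symbols of elements of $\W$, which we denote by the same letters. An equivalent inner product on $\mathcal H$ is
\begin{equation}\label{ipg}
\ip{Q,Q'}_g=\int\tr(Q\Sigma_\gamma Q'\Sigma_\gamma)\,d\gamma .
\end{equation}
For $p\ge2$, the $p$th cumulant of $Z(W)$ is
\[
2^{p-1}(p-1)!\,(2L+1)^{-p}\tr\{(W_L\Sigma)^p\},
\]
which is $O(L^{1-p})$ by Proposition \ref{calc}(ii). The same proposition gives the limit for $p=2$. Hence, with convergence of all moments,
\begin{equation}\label{clt}
\sqrt L\,\{Z(W)-\E Z(W)\}\overset d\longrightarrow\mathcal N(0,\|W\|_g^2).
\end{equation}

\emph{Step 2: an unbiased estimator.} Let $A_L$ be a localized multiplier with symbol $z(D)$. Suppose that its kernels and $\hat z$ vanish at all distances outside a symmetric compact set $\D_0\subset\D$. Take $0\le\chi\in C_c^\infty(\Omega)$ with $w_\chi>0$ on $\D_0$, and a smooth even $\eta$ equal to $1/w_\chi$ on $\D_0$. Define
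\[
\mathcal T_\chi A=\chi\,(\eta\odot A_L)\,\chi .
\]
Averaging $\chi(x)\chi(y)$ over rotations gives $w_\chi(d(x,y))$, so the rotation average of $\mathcal T_\chi A$ is $A_L$. By Proposition \ref{calc}(iii), $\mathcal T_\chi A\in\W$, and its symbol has kernel
\begin{equation}\label{Tkernel}
\chi_\gamma(t)\,\chi_\gamma(s)\,(\hat z/w_\chi)(t-s).
\end{equation}
Let $B_L$ be the operator whose kernel is $(2L+1)/4\pi$ times \eqref{window}. It is a localized multiplier with symbol $b(D)$, and $\tr(B_LS)=(2L+1)\psi_L$. Put $W_0=\mathcal T_\chi B$. By \eqref{mean}, $Z(W_0)$ is unbiased for $\psi_L$ under every spectrum. This is the decoupled pseudo-$C_l$ estimator with weight $\chi$, in the form given in \cite{spice,chon}.

\emph{Step 3: control variates.} Let $\W_0$ consist of the $W\in\W$ with $\bar W_L=0$ for all $L$. Their statistics have mean zero under every spectrum. Choose $W_1,W_2,\ldots\in\W_0$ whose symbols are dense among the symbols of $\W_0$, and set
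\begin{equation}\label{ridge}
v_n(g)=\min_{\tau\in\mathbb R^n}\Big\{\Big\|W_0+\sum_{i=1}^n\tau_iW_i\Big\|_g^2+\frac{|\tau|^2}n\Big\}.
\end{equation}
The minimizer is a continuous function $\tau(\Gamma)$ of the nonnegative definite matrix $\Gamma(g)=(\ip{W_i,W_j}_g)_{0\le i,j\le n}$, and $|\tau(\Gamma)|^2\le n\Gamma_{00}$. Formula \eqref{ipg} defines $\Gamma$ continuously on every cube $[-c,c]^{\mathbb Z}$, because $g(D)$ is strongly continuous there and the symbols are Hilbert--Schmidt. Thus $v_n$ is continuous.

By Lemma \ref{lem:dual} below, $v_n\downarrow v$. So $v$ is finite and upper semicontinuous. It is lower semicontinuous by \eqref{v}. By Dini's theorem, $v_n\to v$ uniformly on $\mathcal K$.

\emph{Step 4: estimating the coefficients.} Fix $n$. The kernels of $W_0,\dots,W_n$ are supported in $\Omega_0\times\Omega_0$ for a compact $\Omega_0\subset\Omega$. Choose a smooth even $\eta$, supported in $\D$ and equal to $1$ at all distances occurring in $\Omega_0$. Let $g'$ be the convolution of $g$ with the Fourier coefficients of $\eta$. The kernel of $g'(D)$ is that of $g(D)$ multiplied by $\eta(t-s)$. Consequently $W_ig(D)W_j=W_ig'(D)W_j$ on each circle, and $\Gamma(g)=\Gamma(g')$.

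The sequence $g'$ lies in a known cube $[-c,c]^{\mathbb Z}$. Step 2, applied with window $\eta$ and $a=\delta_k$, gives a consistent estimator of $g_k'$. Truncate it to $[-c,c]$, and use $0$ when $|k|>L$. Substitute these estimates into $\Gamma$ and take the positive part of the resulting matrix. This gives $\widehat\Gamma\to_p\Gamma(g)$. The vector $\widehat\tau=\tau(\widehat\Gamma)$ is bounded and converges in probability to $\tau(\Gamma(g))$. Define
\[
\widehat\psi_{L,n}=Z(W_0)+\sum_{i=1}^n\widehat\tau_iZ(W_i).
\]
For $i\ge1$, the variables $\sqrt LZ(W_i)$ are centred, hence bounded in $L^4$ by \eqref{clt}. Replacing $\widehat\tau$ by its limit therefore changes $\sqrt L\,\widehat\psi_{L,n}$ by a term tending to zero in $L^2$. By \eqref{clt}, $\sqrt L(\widehat\psi_{L,n}-\psi_L)$ converges, with second moments, to a centred Gaussian law with variance between $v(g)$ and $v_n(g)$.

Let $d_2$ be the quadratic Wasserstein distance. Compactness of $\mathcal K$ now yields
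\[
\limsup_L\ \sup_G\ d_2\Big(\sqrt L(\widehat\psi_{L,n}-\psi_L),\,\mathcal N(0,v(g^L))\Big)
\le\max_{\mathcal K}\big(\sqrt{v_n}-\sqrt v\big).
\]
The right side tends to zero with $n$. We conclude by taking $\widehat\psi_L=\widehat\psi_{L,n(L)}$, where the deterministic sequence $n(L)$ tends to infinity slowly enough.
\end{proof}

\begin{lemma}\label{lem:dual}
For every $g\in\mathcal K$, we have $\inf_{W\in\W_0}\|W_0+W\|_g^2=v(g)$.
\end{lemma}

\begin{proof}
For finitely supported $h$, let $Q_h=K_\gamma h(D)K_\gamma\in\mathcal H$. Since $K_\gamma\Sigma_\gamma\one_E=\one_E$,
\begin{equation}\label{adj}
\ip{Q,Q_h}_g=\sum_kh_k\av(Q)_k\quad(Q\in\mathcal H),\qquad\|Q_h\|_g^2=\I[h].
\end{equation}
Let $Q^*$ be the projection of $W_0$, for $\ip{\cdot,\cdot}_g$, onto the closure of $\{Q_h\}$. Proposition \ref{calc}(ii) gives $\av(W_0)=b$, and $\av(W)=0$ for $W\in\W_0$. Hence
\[
v(g)=\sup_h\big\{2\ip{W_0,Q_h}_g-\|Q_h\|_g^2\big\}=\|Q^*\|_g^2\le\|W_0+W\|_g^2\qquad(W\in\W_0).
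\]
It remains to approximate $Q=Q^*-W_0$ by symbols from $\W_0$. Note that $\av(Q)=0$ by \eqref{adj}.

We first approximate it by symbols from $\W$. Truncate the series \eqref{neumann}, replace $\one_E$ by $(\chi_r)_\gamma$, and replace $g_k$ by $0$ for $|k|>r$. This produces uniformly bounded self-adjoint operators $K_{\gamma,r}$ converging strongly to $K_\gamma$. Each $K_{\gamma,r}h(D)K_{\gamma,r}$ is the symbol of an element of $\W$, the numbers $g_k$ entering only as fixed coefficients. As $h(D)$ has finite rank, these symbols converge to $Q_h$ in $\mathcal H$. Thus, given $\varepsilon>0$, there is $W\in\W$ with $\|W-Q\|<\varepsilon$.

We next remove the bias of $W$. Put $z=\av(W)=\av(W-Q)$, and let $q_\gamma$ be the kernel of $W(\gamma)-Q(\gamma)$. For almost every $\theta$,
\[
\hat z(\theta)=\iint q_\gamma(s+\theta,s)\,ds\,d\gamma .
\]
The integrand vanishes unless both $s$ and $s+\theta$ lie in $E_\gamma$, an event of probability $w(\theta)$. By the Cauchy--Schwarz inequality,
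\begin{equation}\label{bias}
\int_\T|\hat z|^2/w\le\|W-Q\|^2<\varepsilon^2 .
\end{equation}
By Proposition \ref{calc}(ii), $\bar W_L$ is a localized multiplier with symbol $z(D)$. Its kernels and $\hat z$ are supported in a fixed compact subset of $\D$. For large $r$ we can therefore form $W'=W-\mathcal T_{\chi_r}\bar W$, which belongs to $\W_0$. By \eqref{Tkernel} and dominated convergence,
\[
\|\mathcal T_{\chi_r}\bar W\|^2=\int_\T|\hat z|^2\,\frac{w_{\chi_r^2}}{w_{\chi_r}^2}
\longrightarrow\int_\T\frac{|\hat z|^2}w\qquad(r\to\infty).
\]
Together with \eqref{bias}, this gives $\|W'-Q\|<2\varepsilon$ for large $r$.
\end{proof}

\section{Single-multipole and wide-band estimates}\label{sec:bands}

We first take $\beta=1$ and $a=\delta_0$, and consider the minimax relative risk
\[
\mathcal R_L=\inf_{\widetilde C_L}\ \sup_G\ \E\big(\widetilde C_L/C_L-1\big)^2 .
\]

\begin{theorem}\label{th:single}
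(a) If $\D=\T$, then $\I(g)$ is bounded and boundedly invertible on $\ell^2(\mathbb Z)$, and
\[
\lim_{L\to\infty}L\,\mathcal R_L=\max_{g\in\mathcal K}\frac{(\I(g)^{-1})_{00}}{g_0^2}<\infty .
\]

(b) If $\D\ne\T$ and $\partial\Omega$ is a finite union of rectifiable curves, then $L\mathcal R_L\to\infty$.

(c) If $\D$ is not dense in $\T$, then $\liminf\mathcal R_L>0$.

For connected $\Omega$, case (a) occurs if and only if $\Omega$ contains two antipodal points.
\end{theorem}

\begin{proof}
(a) Here $\min w>0$, so invertibility follows from \eqref{compare}, and $v(g)=(\I(g)^{-1})_{00}$. Theorem \ref{th:eff}(b) gives the upper bound. Theorem \ref{th:eff}(a) gives the lower bound at a dense set of profiles, which suffices because $v$ is continuous.

(b) The difference $|w(\theta)-w(\theta')|$ is at most the probability that a random geodesic arc of length $|\theta-\theta'|$ meets $\partial\Omega$. By Crofton's formula, the mean number of intersections is $|\theta-\theta'|\operatorname{length}(\partial\Omega)/2\pi^2$. Thus $w$ is Lipschitz. Since it has a zero, $\int_\T1/w=\infty$. Then $v=\infty$ by \eqref{compare}, and Theorem \ref{th:eff}(a) applies.

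(c) Take a nonzero smooth even $\eta\ge0$ which vanishes on $\D$. Start from $G\equiv1$ and replace $S$ by $S+\varepsilon\,\eta\odot\Pi_L$. The added kernel vanishes on $\Omega\times\Omega$, so the law of the data does not change. By \eqref{S} and Proposition \ref{calc}(iii), the new spectrum satisfies Condition \ref{c1} for all $L$ if $\varepsilon$ is a small enough constant. The change in $G_L$ tends to $\varepsilon\int_\T\eta>0$.

Finally, the distances occurring in a connected set form an interval containing $0$.
\end{proof}

\begin{example}
Since $w\ge2\fs-1$, case (a) holds whenever $\fs>1/2$. It fails for a hemisphere, although it holds for an arbitrarily thin neighbourhood of a meridian joining the poles. If the latitudes in $[-\vartheta,\vartheta]$ are masked, it holds exactly when $\vartheta<\pi/4$.
\end{example}

At constant profiles the bound is explicit, and control variates are not needed. The optimal weight is the analogue of that proposed for galaxy surveys in \cite{fkp}.

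\begin{proposition}\label{prop:flat}
Let $g_k=g_0$ for all $k$, let $\operatorname{supp}\beta\subset\D$, and put $m=\one_\Omega/(g_0+\nu)$. Then
\[
v(g)=\int_\T|\hat b|^2/w_m .
\]
The asymptotic variance of the pseudo-$C_l$ estimator with weight $\chi_rm$ tends to $v(g)$ as $r\to\infty$. In particular \eqref{intro} holds when $\nu=0$ and $\D=\T$.
\end{proposition}

\begin{proof}
Now $K_\gamma$ is multiplication by $m_\gamma$. Hence $\I[h]=\int_\T|\hat h|^2w_m$, and the formula for $v$ follows as in \eqref{compare}. By \eqref{Tkernel},
\[
\|\mathcal T_{\chi_rm}B\|_g^2=\int_\T|\hat b|^2\,\frac{w_{\chi_r^2m}}{w_{\chi_rm}^2},
\]
which tends to $v(g)$ by dominated convergence.
\end{proof}

When $\nu=0$ the estimator does not depend on $g_0$, since constant factors in the weight cancel. Note also that $w\le\fs$ and $\frac12\int_0^\pi w(\theta)\sin\theta\,d\theta=\fs^2$. So \eqref{intro} strictly exceeds $2/((2L+1)\fs)$ whenever $\fs<1$. For general profiles the discrepancy can be much larger.

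\begin{proposition}\label{prop:worst}
Let $\nu=0$, $\D=\T$, $\beta=1$ and $a=\delta_0$. Let $p_-$ and $p_+$ be the probabilities that $|E_\gamma|=1$ and that $|E_\gamma|>0$, respectively. The effective sky fraction $g_0^2/v(g)$ satisfies
\[
p_-\le g_0^2/v(g)\le p_+,
\]
and its infimum over all $M$ and $g$ is $p_-$. If $p_->0$ and $\fs<1$, the ratio of the asymptotic variance of any fixed pseudo-$C_l$ estimator to $v(g)$ is unbounded over $M$ and $g$.
\end{proposition}

\begin{proof}
If $|E_\gamma|=1$, then $K_\gamma=g(D)^{-1}$. Thus $\I[h]\ge p_-h_0^2/g_0^2$, which gives the lower bound. Restricting \eqref{v} to multiples of $\delta_0$ gives
\[
g_0^2/v(g)\le\int\big(g_0\ip{K_\gamma e_0,e_0}\big)^2d\gamma .
\]
This is at most $p_+$, because $g(D)^{1/2}K_\gamma g(D)^{1/2}$ is a projection. For the profile with $g_0=\varepsilon$ and all other entries $1$,
\[
g_0\ip{K_\gamma e_0,e_0}=\frac{\varepsilon|E_\gamma|}{1-(1-\varepsilon)|E_\gamma|}
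\longrightarrow\one_{\{|E_\gamma|=1\}}\qquad(\varepsilon\to0),
\]
so the infimum is $p_-$.

For the same profile, $\one_Eg(D)\one_E\ge(1-|E|)\one_E$. Hence
\[
\|W_0\|_g^2\ge\int(1-|E_\gamma|)^2\|W_0(\gamma)\|_2^2\,d\gamma .
\]
The right side does not depend on $\varepsilon$. It is positive, since a nonempty open set of great circles meets both $\{\chi>0\}$ and the interior of the mask. On the other hand $v(g)\le\varepsilon^2/p_-$.
\end{proof}

For a single masked cap of radius $\rho<\pi/2$, we have $p_-=1-\sin\rho$. The worst-case loss is thus of order $\rho$, while the masked area is of order $\rho^2$.

We finally consider wide bands, such as those of needlet analysis. Here the sky-fraction rule is asymptotically exact.

\begin{theorem}\label{th:wide}
Let $G$ be fixed and locally flat.

(a) Let $u=u^L$ be real sequences supported in $[L/c,cL]$, for a fixed $c>1$, with $\sum(u_{l+1}-u_l)^2=o(\sum u_l^2)$. The Fisher information at $t=0$ of the family $C_l(1+tu_l)$ is asymptotic to
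\[
\sum_l\frac{2l+1}2\,u_l^2\int_\Omega\Big(\frac{C_l}{C_l+N(x)}\Big)^2\frac{dx}{4\pi}.
\]

(b) Let $\nu=0$, $\alpha>2$, and let $\phi\in C_c^\infty(0,\infty)$ be real and nonzero. Define the needlet band power and its full-sky variance by
\[
\Psi_L=\sum_l(2l+1)\phi(l/L)s_l,\qquad V_L=2\sum_l(2l+1)\phi(l/L)^2s_l^2 .
\]
The Cram\'er--Rao bound for $\Psi_L$ is at least $(1+o(1))V_L/\fs$, and there are estimators with mean square error $(1+o(1))V_L/\fs$.
\end{theorem}

\begin{proof}
(a) Put $\Phi_{ll'}=G_lG_{l'}F_{ll'}\ge0$. The experiment at stage $L$ is also the experiment at stage $l$ with $G$ multiplied by $((L+1)/(l+1))^\alpha$. Apply Theorem \ref{th:info}(a) with a larger $M$. Uniformly in $l\in[L/c,cL]$, the sequence $(\Phi_{l,l+j}/l)_j$ is within $o(1)$, in $\ell^1$, of the Fourier coefficients of $w_m$, where $m=\one_\Omega s_l/(s_l+\nu)$. These limiting sequences lie in a compact subset of $\ell^1$, and their sums $w_m(0)$ are the integrals in the statement. The information equals
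\[
\sum_lu_l^2\sum_{l'}\Phi_{ll'}-\frac12\sum_{l,l'}(u_l-u_{l'})^2\Phi_{ll'}.
\]
The first term has the stated asymptotics. In the second, the pairs with $|l-l'|\le n$ contribute $o(L\sum u_l^2)$ for fixed $n$. For the other pairs, use $(u_l-u_{l'})^2\le2u_l^2+2u_{l'}^2$ and symmetry. By compactness in $\ell^1$, they contribute at most $(\varepsilon_n+o(1))L\sum u_l^2$, where $\varepsilon_n\to0$.

(b) In the direction $u_l=\phi(l/L)s_l$, the derivative of $\Psi_L$ is $V_L/2$, and by (a) the information is asymptotic to $\fs V_L/4$. This proves the lower bound.

For the estimator, let $U=\sum\phi(l/L)\Pi_l$, let $\chi=\chi_r\neq0$, and take a smooth even $\eta$ equal to $1/w_\chi$ near $0$. Use $\ip{Y,WY}$ with $W=\chi(\eta\odot U)\chi$. Its mean is $\tr\{((\eta w_\chi)\odot U)S\}$. At any fixed positive distance from the diagonal, the kernel of $U$ is $O(L^{-p})$ for every $p$ \cite{npw}, while that of $S$ is $O(L^\alpha)$. So the bias tends to zero.

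The variance is $2\sum_l\tr(\Pi_lWSWS)$. For $l$ outside a sufficiently wide band $[L/c,cL]$, \eqref{offdiag} and Proposition \ref{calc}(iii) give $\|\Pi_lW\|=O((L+l)^{-p})$ for every $p$. These terms are negligible. Inside the band, apply Proposition \ref{calc} with $l$ in place of $L$. Along subsequences on which $l/L$ and $s_l$ converge, $U$ and $S$ are multipliers with constant symbols. Therefore, uniformly in the band,
\[
\frac{\tr(\Pi_lWSWS)}{2l+1}=\phi(l/L)^2s_l^2\,\frac{w_{\chi^2}(0)}{w_\chi(0)^2}+o(1).
\]
The last ratio tends to $1/\fs$ as $r\to\infty$. Since $V_L$ is of order $L^2$, it suffices to let $r$ grow slowly with $L$.
\end{proof}

\begin{remark}
The tuning sequences in Theorems \ref{th:eff} and \ref{th:wide} come from diagonal arguments, and we give no explicit rates for them. Also, when $\D$ is dense but different from $\T$, as for a hemisphere, Theorem \ref{th:single}(b) excludes the full-sky rate without identifying the exact order of $\mathcal R_L$.
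\end{remark}

\appendix
\section{Auxiliary Results}

\begin{proposition}\label{calc}
Let $A_L$ be a finite product of multipliers and real smooth functions.

(i) If $u_L$ is a lift of $u$ along $\gamma$, then $\|u_L-Ju\|\to0$, and $A_Lu_L$ is a lift of $A(\gamma)u$.

(ii) For each $k$, we have $\tr(\Pi_{L+k}A_L)/(2L+2k+1)\to\av(A)_k$. If $A_L$ is a word, then $\bar A_L$ is a localized multiplier with symbol $\av(A)(D)$, and
\[
\frac{\tr A_L}{2L+1}\longrightarrow\int\tr A(\gamma)\,d\gamma .
\]

(iii) If $\eta$ is smooth, real and even, then $\eta\odot\Pi_l=\sum_{l'}c_{ll'}\Pi_{l'}$, where $|c_{ll'}|\le C_n\ip{l-l'}^{-n}$ for every $n$, and $c_{l,l+j}\to\ip{\eta,e_j}$ as $l\to\infty$. Consequently $\eta\,\odot$ maps multipliers to multipliers and preserves localization. It convolves the limiting coefficients with the Fourier coefficients of $\eta$.
\end{proposition}

\begin{proof}
If $q$ is a spherical polynomial of degree less than $|l-l'|$, then $\Pi_lq\Pi_{l'}=0$. A smooth function is uniformly approximated by polynomials faster than any power of the degree. Hence, for smooth $m$,
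\begin{equation}\label{offdiag}
\|\Pi_lm\Pi_{l'}\|\le C_n\ip{l-l'}^{-n}\qquad\text{for every }n .
\end{equation}
Using $\ip j^p\le\ip k^p\ip{j-k}^{|p|}$ and induction on the number of factors, we obtain, uniformly in $L$,
\begin{equation}\label{decay}
\|\Pi_{L+j}A_L\Pi_{L+k}\|\le C_{n,p}\ip k^p\ip{j-k}^{-n}
\end{equation}
for some $p$ and every $n$. If $A_L$ is a word, this holds for every real $p$.

(i) The first claim follows by dominated convergence. It suffices to prove the second for one factor, and for a multiplier it is immediate. For a function $m$, by \eqref{offdiag} and dominated convergence, it suffices to show that for fixed $j,k$
\begin{equation}\label{beam}
\Pi_{L+j}\big(m\varphi^\gamma_{L+k}\big)-\ip{m_\gamma e_k,e_j}\,\varphi^\gamma_{L+j}\longrightarrow0 .
\end{equation}
In latitude $\vartheta$ and longitude $t$ relative to $\gamma$,
\[
\varphi_l^\gamma=\kappa_l\cos^l\!\vartheta\;e^{ilt},\qquad
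\kappa_l^{-2}=2\pi\int_{-\pi/2}^{\pi/2}\cos^{2l+1}\!\vartheta\,d\vartheta\sim2\pi\sqrt{\pi/l},
\]
and we use the same formula for $\kappa_l$ at real $l$. The probability measures $|\varphi_l^\gamma|^2dx$ concentrate on $\vartheta=0$, so $\|(m-m_\gamma(t))\varphi_l^\gamma\|\to0$. Also
\[
\ip{e^{int}\varphi_l^\gamma,\varphi^\gamma_{l+n}}=\kappa_l\kappa_{l+n}/\kappa_{l+n/2}^2\longrightarrow1,
\]
so $\|e^{int}\varphi_l^\gamma-\varphi^\gamma_{l+n}\|\to0$ for fixed $n$. Approximating $m_\gamma$ uniformly by its Fourier sums proves \eqref{beam}.

(ii) By (i), $\ip{A_L\varphi^\gamma_{L+k},\varphi^\gamma_{L+k}}\to\ip{A(\gamma)e_k,e_k}$ for every $\gamma$. By \eqref{decay} these quantities are bounded uniformly in $L$ and $\gamma$, and for a word they decrease rapidly in $k$. Integrate in $\gamma$ and use \eqref{schur}. For the full trace, sum over $k$, noting that $(2L+2k+1)/(2L+1)\le2\ip k$.

(iii) The Fourier sums of $\eta$ are polynomials in $\cos\theta$ and converge faster than any power. Thus $\eta=\sum_n\eta_nP_n(\cos\theta)$ with rapidly decreasing $\eta_n$. The coefficient of $\Pi_{l'}$ in $P_n(\cos\theta)\odot\Pi_l$ is
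\[
\frac{2l+1}2\int_{-1}^1P_nP_lP_{l'} .
\]
It vanishes for $|l-l'|>n$. Otherwise, by the Cauchy--Schwarz inequality, its modulus is at most $\{(2l+1)/(2l'+1)\}^{1/2}\le(2n+1)^{1/2}$. This proves the decay of $c_{ll'}$ and reduces the limit to polynomials in $\cos\theta$. For these it follows by iterating the Legendre recurrence
\[
\cos\theta\odot\Pi_l=\frac{l+1}{2l+3}\,\Pi_{l+1}+\frac l{2l-1}\,\Pi_{l-1},
\]
whose two coefficients tend to $1/2$. The assertions about multipliers follow by dominated convergence.
\end{proof}

\end{document}
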